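\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[Hessian equations by counting polynomials]{Weak solutions of Hessian equations on compact Hermitian manifolds by counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ko\l odziej and Nguyen that the complex $m$-Hessian equation on a compact Hermitian manifold of dimension $n$ has a continuous solution for densities in $L^p$, $p>n/m$. The a priori estimates come from a dimension count for holomorphic polynomials. No capacity, comparison principle or auxiliary Monge-Amp\`ere equation is needed.
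\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold the complex Monge-Amp\`ere equation was solved by Yau \cite{Y} for smooth positive densities and by Ko\l odziej \cite{K98} for densities in $L^p$, $p>1$. The Hermitian versions of these results are due to Tosatti and Weinkove \cite{TW} and to Ko\l odziej and Nguyen \cite{KN15}, respectively. The theory of Hessian equations developed in the same order. Dinew and Ko\l odziej \cite{DK14, DK17} settled the K\"ahler case, and Sz\'ekelyhidi \cite{Sz} and Zhang \cite{Zh} found smooth solutions on Hermitian manifolds.

Our purpose is to give a simpler proof of the remaining step, which is the main theorem of Ko\l odziej and Nguyen \cite{KN16}. They state it for $m<n$. The proof below also covers the case $m=n$ of \cite{KN15}.

\begin{mainthm}
Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n\geq 2$, and let $1\leq m\leq n$ and $p>n/m$. For every nonnegative $f\in L^p(X,\omega^n)$ with $\int_X f\omega^n>0$ one can find a constant $c>0$ and a continuous $(\omega,m)$-subharmonic function $u$ such that
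\[
	(\omega+dd^cu)^m\wedge\omega^{n-m}=cf\omega^n .
\]
\end{mainthm}

One approximates $f$ by smooth positive functions. The problem is to show that the corresponding smooth solutions have a uniformly convergent subsequence. All earlier arguments known to us reach the exponent $n/m$ through the theory of the Monge-Amp\`ere equation.

The proof in \cite{KN16} uses a Hessian capacity, a weak comparison principle and a volume-capacity inequality. The last of these is derived, following \cite{DK14}, from the weak solutions constructed in \cite{KN15}. Guedj and Lu \cite{GL} gave a shorter proof, based on plurisubharmonic envelopes, a domination principle and the $L^p$ theory of the Hermitian Monge-Amp\`ere equation (see also Fang \cite{F}). A third approach is that of Guo, Phong and Tong \cite{GPT, GP}, who compare the solution with solutions of auxiliary Monge-Amp\`ere equations. It yields the required stability estimate on Hermitian manifolds, see Cheng and Xu \cite{CX} and Mc~Gowan \cite{M}. The version in \cite{M} relies on the Dirichlet problem of \cite{CKNS}, on an exponential estimate from \cite{K98} and on the theorem of \cite{TW}. Auxiliary equations also enter Liu's complex Alexandrov-Bakelman-Pucci estimate \cite{L}, and the recent heat flow proof of Ko\l odziej's estimate on K\"ahler manifolds by Guo, Song and Sturm \cite{GSS}. Several of these papers treat more general operators, densities or background forms than we do.

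Here all this is replaced by one inequality for an arbitrary $C^2$ function $w$ in a ball (Proposition~\ref{count}). To prove it we take the polynomials of degree at most $\ell$ with the weight $e^{-kw}$. The Bergman function of this space integrates to its dimension, which is at least $\ell^n/n!$. For a suitable ratio $k/\ell$ the Bergman function is negligible outside a sublevel set of $w$. On that set it is asymptotically bounded by $k^n$ times the product of the positive parts of the eigenvalues of the complex Hessian of $w$. It follows that sublevel sets cannot have small volume. This single fact (Theorem~\ref{volume}) gives the lower bound for $c$, the uniform estimate and the uniform convergence.

As in \cite{KN16}, we start from the Sz\'ekelyhidi-Zhang theorem, which is used only as an existence statement. Apart from it we quote only textbook facts: the basic properties of G\aa rding cones, the linear weak Harnack inequality and Rellich's theorem.

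The ingredients have the following sources. Lemma~\ref{remez} is a crude form of the Remez inequality of Brudnyi and Ganzburg \cite{BG}. Lemma~\ref{morse} is Berman's local version \cite{B04}, \cite[Lemma~3.1]{B09} of Demailly's holomorphic Morse inequalities \cite{D}. Both are proved below in a few lines. To our knowledge, using them to obtain $L^p$ a priori estimates is new. The resulting statement, Corollary~\ref{local-volume}, is essentially the $L^q$ case of Liu's estimate. The localisation at a minimum point follows B\l ocki \cite{Bl11} and Sz\'ekelyhidi \cite{Sz}. The sublevel sets and the approximation scheme of Section~\ref{S3} are those of \cite{KN15, KN16}. Section~\ref{S22} reproves, more briefly, the results of \cite{KN16} that give a meaning to the equation.

\section{Estimates in $\bC^n$}\label{S2}

This section has two independent parts. In the first one we bound from below the volume of sublevel sets of a function in a ball. In the second one we define the Hessian measure of a uniform limit of smooth $(\omega,m)$-subharmonic functions. We normalise $d^c$ so that $dd^c=\sqrt{-1}\,\partial\bar\partial$.

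\subsection{Polynomials and sublevel sets}\label{S21}

Let $B$ be the open unit ball in $\bC^n$. In this subsection integrals over subsets of $B$ are taken with respect to the Lebesgue measure, and $|E|$ is the measure of $E$. All polynomials are holomorphic.

\begin{lem}[Remez type inequality]\label{remez}
There is a constant $A=A(n)>|B|$ with the following property. If $\ell\geq1$, $P$ is a polynomial of degree at most $\ell$, and $E\subset B$ has positive measure, then
\[
	|P(x)|^2\leq\left(\frac{A}{|E|}\right)^{4\ell}\frac1{|E|}\int_E|P|^2
	\quad\text{for all } x\in B.
\]
\end{lem}

\begin{proof}
For every $b\in\bC$ we have
\[
	\int_0^2|1-bt|^{-1/2}\,dt\leq 8.
\]
Indeed, on $[0,2]$ we have $|1-bt|\geq\frac12$ if $|b|\leq\frac14$, and $|1-bt|\geq\frac14\big|t-|b|^{-1}\big|$ otherwise.

We may assume that $P(x)\neq0$. Put $g=|P(x)/P|^{1/(2\ell)}$. For a unit vector $\theta\in\bC^n$ factorise $P(x+t\theta)=P(x)\prod_{j=1}^{\ell}(1-b_jt)$, where some $b_j$ may vanish. The inequality between the geometric and arithmetic means gives
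\[
	\int_0^2 g(x+t\theta)\,dt\leq\frac1\ell\sum_{j=1}^\ell\int_0^2|1-b_jt|^{-1/2}\,dt\leq8.
\]
Since $B\subset B(x,2)$, polar coordinates centred at $x$ yield $\int_Bg\leq A:=n2^{2n+3}|B|$. By Jensen's inequality,
\[
	\frac1{|E|}\int_E\frac{|P|^2}{|P(x)|^2}=\frac1{|E|}\int_Eg^{-4\ell}
	\geq\left(\frac1{|E|}\int_Eg\right)^{-4\ell}\geq\left(\frac{|E|}{A}\right)^{4\ell}.\qedhere
\]
\end{proof}

Let $w\in C^2(\bar B)$ be a real function, not necessarily plurisubharmonic. Denote by $\lambda_1,\dots,\lambda_n$ the eigenvalues of its complex Hessian $(w_{i\bar j})$ and set
\[
	\lambda_j^+=\max\{\lambda_j,0\},\qquad D(w)=\lambda_1^+\cdots\lambda_n^+,\qquad
	E_s=\{z\in B: w(z)<s\}.
\]
Thus $D(w)=\det(w_{i\bar j})$ at points where $dd^cw>0$, and $D(w)=0$ elsewhere.

\begin{lem}[local Morse inequality]\label{morse}
Let $F\subset B$ be compact and let $\eta>0$. There is $k_0$ such that for all real $k\geq k_0$, all $x\in F$ and all polynomials $P$,
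\[
	|P(x)|^2e^{-kw(x)}\leq k^n\prod_{j=1}^n\big(\lambda_j^+(x)+\eta\big)\int_B|P|^2e^{-kw}.
\]
\end{lem}

\begin{proof}
Put $\mu_j=\lambda_j^+(x)+\eta$ and choose unitary coordinates $\zeta$ in which $(w_{i\bar j}(x))$ is diagonal. The second derivatives of $w$ are uniformly continuous. So by Taylor's formula there is $0<r<\operatorname{dist}(F,\partial B)$, independent of $x\in F$, such that
\[
	w(x+\zeta)\leq w(x)+2\operatorname{Re}h(\zeta)+\sum_{j=1}^n\mu_j|\zeta_j|^2
	\quad\text{for }|\zeta|<r,
\]
where $h$ is a polynomial of degree at most two with $h(0)=0$. For $k\geq k_0:=n/(\eta r^2)$ the polydisc $\Delta=\{\zeta: k\mu_j|\zeta_j|^2<1 \text{ for all } j\}$ lies in $\{|\zeta|<r\}$. Therefore
\[
	\int_B|P|^2e^{-kw}\geq e^{-n-kw(x)}\int_\Delta\big|P(x+\zeta)e^{-kh(\zeta)}\big|^2
	\geq e^{-n-kw(x)}\,|\Delta|\,|P(x)|^2,
\]
by the submean value inequality. It remains to note that $|\Delta|=\pi^n/(k^n\mu_1\cdots\mu_n)$ and $e<\pi$.
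\end{proof}

The next proposition is the key step of the paper.

\begin{prop}[dimension count]\label{count}
Let $s>0$. If $E_s\neq\emptyset$ and $E_{2s}\subset\subset B$, then
\[
	s^n\leq5^nn!\left(\log\frac{A}{|E_s|}\right)^n\int_{E_{2s}}D(w).
\]
\end{prop}

\begin{proof}
Set $a=|E_s|$ and $\tau=5s^{-1}\log(A/a)$. Note that $0<a<A$, so $\tau>0$. For an integer $\ell\geq1$ put $k=\tau\ell$, and equip the space of polynomials of degree at most $\ell$ with the norm $\|P\|^2=\int_B|P|^2e^{-kw}$. Take an orthonormal basis $\{P_i\}$ and let $\rho=\sum_i|P_i|^2e^{-kw}$. Then
\[
	\int_B\rho=\binom{n+\ell}{n}\geq\frac{\ell^n}{n!},\qquad
	\rho(x)=\max_{\|P\|=1}|P(x)|^2e^{-kw(x)},
\]
where the second formula follows from the Cauchy-Schwarz inequality.

If $\|P\|=1$, then $\int_{E_s}|P|^2\leq e^{ks}$. On $B\setminus E_{2s}$ we have $e^{-kw}\leq e^{-2ks}$, so there Lemma~\ref{remez} gives
\[
	\rho\leq\frac1a\left(\frac Aa\right)^{4\ell}e^{-ks}=\frac1a\left(\frac aA\right)^{\ell}.
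\]
On the closure of $E_{2s}$ we use Lemma~\ref{morse}. For fixed $\eta>0$ and all large $\ell$ we obtain
\[
	\frac{\ell^n}{n!}\leq(\tau\ell)^n\int_{E_{2s}}\prod_{j=1}^n(\lambda_j^++\eta)
	+\frac{|B|}a\left(\frac aA\right)^{\ell}.
\]
Divide by $\ell^n$, let $\ell\to\infty$ and then let $\eta\to0$. This gives $1\leq n!\,\tau^n\int_{E_{2s}}D(w)$, which is the assertion.
\end{proof}

\begin{cor}\label{local-volume}
Let $1<q<\infty$ and $\delta=\frac12(1-\frac1q)$. If $w(0)=0$ and $w\geq|z|^2$ in $B$, then
\[
	1\leq C\,\|D(w)\|_{L^q(B)}\,|E_1|^\delta,
\]
where $C$ depends only on $n$ and $q$.
\end{cor}

\begin{proof}
Write $K=\|D(w)\|_{L^q(B)}$ and
\[
	M=\sup_{0<s<1}s^n|E_s|^{-\delta}.
\]
Since $w$ has a minimum at $0$, we have $w\leq C_w|z|^2$ for some $C_w\geq1$. Hence $|E_s|\geq|B|(s/C_w)^n$ for $0<s<1$, and $M$ is finite.

For $0<s<1/2$ Proposition~\ref{count} applies, because $E_{2s}\subset\{|z|^2<2s\}$. We combine it with the bound $(\log y)^n\leq(n/\delta)^ny^\delta$ for $y\geq1$ and with H\"older's inequality. The result is $s^n\leq CK|E_s|^{-\delta}|E_{2s}|^{2\delta}$ with $C=C(n,q)$. Therefore
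\[
	\big((2s)^n|E_{2s}|^{-\delta}\big)^2\leq4^nCK\,s^n|E_s|^{-\delta}\leq4^nCKM .
\]
Taking the supremum over $s$ we get $M^2\leq4^nCKM$. Thus $|E_1|^{-\delta}\leq M\leq4^nCK$.
\end{proof}

\subsection{Positive cones and the Hessian measure}\label{S22}

Let $S_k$ be the $k$-th elementary symmetric polynomial, with $S_0=1$, and let
\[
	\Gamma_m=\{\lambda\in\bR^n: S_1(\lambda)>0,\dots,S_m(\lambda)>0\}.
\]
We write $(\lambda|i)\in\bR^{n-1}$ for the vector $\lambda$ with its $i$-th entry deleted. Let $\omega$ be a Hermitian metric on an open set $\Omega\subset\bC^n$. If a real $(1,1)$-form $\gamma$ has eigenvalues $\lambda$ with respect to $\omega$, we put
\[
	H_k(\gamma)=\frac{\gamma^k\wedge\omega^{n-k}}{\omega^n}=\binom nk^{-1}S_k(\lambda),
\]
and we call $\gamma$ \emph{$m$-positive} if $\lambda\in\overline{\Gamma_m}$. The following pointwise facts are classical (see \cite{G, Bl05, W}).
\begin{itemize}
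\item[(P1)] The $m$-positive forms make up a convex cone which contains the semipositive forms. On this cone $H_m(\gamma+\gamma')\geq H_m(\gamma)$.
\item[(P2)] (Maclaurin's inequalities.) If $\gamma$ is $m$-positive, then $H_m(\gamma)^{1/m}\leq H_1(\gamma)$. If $\gamma\geq0$, then $H_n(\gamma)^{1/n}\leq H_m(\gamma)^{1/m}$.
\item[(P3)] If $1\leq k<n$ and $\lambda\in\Gamma_{k+1}$, then $(\lambda|i)\in\Gamma_k\subset\bR^{n-1}$ for every $i$.
\end{itemize}

Write $\omega_u=\omega+dd^cu$. An upper semicontinuous $u\in L^1_{loc}(\Omega)$ is \emph{$(\omega,m)$-subharmonic} if the current $\omega_u\wedge\gamma_1\wedge\dots\wedge\gamma_{m-1}\wedge\omega^{n-m}$ is positive for all smooth forms $\gamma_i$ with eigenvalues in $\Gamma_m$. This property clearly passes to uniform limits. By G\aa rding's inequality \cite{G}, for smooth $u$ it means that $\omega_u$ is $m$-positive.

To handle the terms containing $d\omega$ we need the inequality of \cite[Lemma~2.1]{KN16}, for which we give an inductive proof.

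\begin{lem}\label{cone}
Let $0\leq k<n$ and $\lambda\in\Gamma_{k+1}$. If $I\subset\{1,\dots,n\}$ has $k$ elements, then $\prod_{j\in I}|\lambda_j|\leq(n-k)^kS_k(\lambda)$.
\end{lem}

\begin{proof}
We use induction on $k$, for all $n$ at once. The case $k=0$ is trivial. Let $k\geq1$ and $i\in I$. By (P3) the numbers $S_k(\lambda|j)$, $1\leq j\leq n$, are positive, and their sum is $(n-k)S_k(\lambda)$. Hence
\[
	|\lambda_i|\,S_{k-1}(\lambda|i)=|S_k(\lambda)-S_k(\lambda|i)|\leq(n-k)S_k(\lambda).
\]
The induction hypothesis for $(\lambda|i)$ gives $\prod_{j\in I\setminus\{i\}}|\lambda_j|\leq(n-k)^{k-1}S_{k-1}(\lambda|i)$, and the lemma follows.
\end{proof}

Let $\gamma$ be $m$-positive and let $0\leq j<m$. Diagonalising $\gamma$ with respect to $\omega$, we deduce from the lemma that for every $(n-j,n-j)$-form $T$,
\begin{equation}\label{cone-form}
	\big|\gamma^j\wedge T/\omega^n\big|\leq C_n|T|_\omega\,H_j(\gamma).
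\end{equation}
The next statement takes the place of the Chern-Levine-Nirenberg inequality and of the convergence theorem \cite[Propositions~2.9 and~2.11]{KN16}.

\begin{prop}\label{lipschitz}
Let $0\leq k\leq m$, $\chi\in C_c^\infty(\Omega)$ and $L>0$. There is a constant $C$ such that for all smooth $(\omega,m)$-subharmonic $u,v$ in $\Omega$ with $|u|,|v|\leq L$,
\[
	\left|\int_\Omega\chi\,(\omega_u^k-\omega_v^k)\wedge\omega^{n-k}\right|\leq C\sup_\Omega|u-v|.
\]
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $0\leq t\leq1$ let $u_t=tu+(1-t)v$. The form $\gamma_t=\omega_{u_t}$ is $m$-positive by (P1). Differentiating in $t$ and using Stokes' theorem we get
\[
	\int_\Omega\chi\,(\omega_u^k-\omega_v^k)\wedge\omega^{n-k}
	=k\int_0^1dt\int_\Omega(u-v)\,dd^c\big(\chi\,\gamma_t^{k-1}\wedge\omega^{n-k}\big).
\]
Since $\partial\gamma_t=\partial\omega$ and $\bar\partial\gamma_t=\bar\partial\omega$, the Leibniz rule gives
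\[
	dd^c\big(\chi\,\gamma_t^{k-1}\wedge\omega^{n-k}\big)=\sum_{j=0}^{k-1}\gamma_t^j\wedge T_j,
\]
where the smooth forms $T_j$ depend only on $\chi,\omega,k$ and vanish outside $\operatorname{supp}\chi$. Choose $0\leq\chi_1\in C_c^\infty(\Omega)$ equal to $1$ on $\operatorname{supp}\chi$. By \eqref{cone-form}, the quantity to be estimated is at most
\[
	C\sup_\Omega|u-v|\,\sum_{j=0}^{k-1}\int_0^1dt\int_\Omega\chi_1\,\gamma_t^j\wedge\omega^{n-j}.
\]
The induction hypothesis, applied to $\chi_1$ and the pair $(u_t,0)$, bounds each inner integral by $\int_\Omega\chi_1\omega^n+CL$.
\end{proof}

Suppose that $u$ is locally a uniform limit of smooth $(\omega,m)$-subharmonic functions $u_j$. By Proposition~\ref{lipschitz} the positive measures $\omega_{u_j}^m\wedge\omega^{n-m}$ converge weakly, and the limit does not depend on the sequence. So
\begin{equation}\label{def-measure}
	\omega_u^m\wedge\omega^{n-m}:=\lim_{j\to\infty}\omega_{u_j}^m\wedge\omega^{n-m}
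\end{equation}
is a well defined positive Radon measure. The definition is local, so it applies on manifolds. In \cite{KN16} the Hessian measure of a continuous function is defined through decreasing smooth approximants. These converge locally uniformly by Dini's theorem, so the two definitions agree.

\section{Hessian equations on compact Hermitian manifolds}\label{S3}

From now on $(X,\omega)$, $m$ and $p$ are as in the Theorem. Since $L^\infty\subset L^p$, we may assume that $p$ is finite. We first carry Corollary~\ref{local-volume} over to $X$ and then construct the solution. We write $\|\cdot\|_r$ for the norm of $L^r(X,\omega^n)$ and put
\[
	V_\omega(E)=\int_E\omega^n,\qquad \delta=\frac12\Big(1-\frac n{mp}\Big)>0.
\]
Unless stated otherwise, constants $C$ depend only on $X,\omega,m,p$.

\subsection{A priori estimates and stability}

We begin with standard linear estimates.

\begin{lem}\label{linear}
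If $u\in C^\infty(X)$, $\omega_u\wedge\omega^{n-1}\geq0$ and $\sup_Xu=0$, then
\[
	\|u\|_1\leq C,\qquad\int_X\omega_u\wedge\omega^{n-1}\leq C,\qquad
	\|du\|_2\leq C(1+\|u\|_\infty).
\]
\end{lem}

\begin{proof}
The operator $\Delta_\omega\varphi=dd^c\varphi\wedge\omega^{n-1}/\omega^n$ is elliptic with smooth coefficients, and the nonnegative function $-u$ satisfies $\Delta_\omega(-u)\leq1$. Fix a finite cover of $X$ by small coordinate balls $B_i$. The weak Harnack inequality \cite[Theorem~8.18]{GT} says that
\[
	\int_{B_i}|u|\,\omega^n\leq C\big(1+\inf_{B_i}|u|\big).
\]
The infimum vanishes for some $i$. If $B_j$ meets $B_i$, then $\inf_{B_j}|u|\leq C\int_{B_i}|u|\,\omega^n$. As $X$ is connected, the first bound follows. It implies the second one, because $\int_Xdd^cu\wedge\omega^{n-1}=\int_Xu\,dd^c\omega^{n-1}$.

For the third bound put $\varphi=u-\inf_Xu$, so that $0\leq\varphi\leq\|u\|_\infty$. The identity $2\,du\wedge d^cu=dd^c(\varphi^2)+2\varphi\,\omega-2\varphi\,\omega_u$ gives
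\[
	2\int_Xdu\wedge d^cu\wedge\omega^{n-1}\leq\int_X\varphi^2\,dd^c\omega^{n-1}+2\int_X\varphi\,\omega^n
	\leq C(1+\|u\|_\infty)^2.\qedhere
\]
\end{proof}

\begin{thm}[volume of sublevel sets]\label{volume}
Let $u,v$ be smooth $(\omega,m)$-subharmonic functions on $X$ and let $\omega_u^m\wedge\omega^{n-m}=f\omega^n$. For $0<\eps\leq1$ set
\[
	S=\inf_X[u-(1-\eps)v],\qquad U=\{u-(1-\eps)v<S+\eps\}.
\]
Then
\[
	\eps^n\leq C\,\|f\|_p^{n/m}\,V_\omega(U)^\delta .
\]
\end{thm}

\begin{proof}
By compactness there is $\kappa=\kappa(X,\omega)\in(0,1]$ such that every point of $X$ is the origin of a holomorphic chart $z$ whose image contains $\bar B$ and in which
\[
	\kappa\beta\leq\omega\leq\kappa^{-1}\beta\quad\text{on }\bar B,\qquad\beta:=dd^c|z|^2.
\]
Take such a chart at a point where the infimum $S$ is attained, and define
\[
	w=\frac{u-(1-\eps)v-S}{\kappa\eps}+|z|^2\quad\text{on }\bar B.
\]
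Then $w(0)=0$, $w\geq|z|^2$ and $\{w<1\}\subset U$. Moreover,
\[
	\omega_u=\kappa\eps\,dd^cw+(1-\eps)\,\omega_v+\eps(\omega-\kappa\beta).
\]
At a point where $dd^cw>0$ all three summands are $m$-positive. There (P1) and (P2) give
\[
	f^{n/m}\geq H_m(\kappa\eps\,dd^cw)^{n/m}\geq H_n(\kappa\eps\,dd^cw)\geq\kappa^{2n}\eps^nD(w).
\]
At all other points $D(w)=0$. Hence, for $q=mp/n>1$,
\[
	\|D(w)\|_{L^q(B)}\leq C\eps^{-n}\|f\|_p^{n/m}.
\]
Since $|\{w<1\}|\leq CV_\omega(U)$, the theorem follows from Corollary~\ref{local-volume}.
\end{proof}

As a consequence we get a stability estimate of the same kind as \cite[Theorem~3.11]{KN16}.

\begin{cor}[stability]\label{stability}
In the setting of Theorem~\ref{volume} assume that $v\leq0$ and $\|f\|_p\leq K$. Then for all $0<\eps\leq1$,
\[
	\sup_X(v-u)\leq\eps(1+\|v\|_\infty)+C_K\,\eps^{-n/\delta}\,\|(v-u)_+\|_1,
\]
where $C_K$ depends only on $K,X,\omega,m,p$.
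\end{cor}

\begin{proof}
As $v\leq0$, we have $-S\geq\sup_X(v-u)$. So on $U$,
\[
	(v-u)_+\geq v-u>-S-\eps+\eps v\geq\sup_X(v-u)-\eps(1+\|v\|_\infty).
\]
Average this over $U$ and use the bound $V_\omega(U)^{-1}\leq C_K\eps^{-n/\delta}$ from Theorem~\ref{volume}.
\end{proof}

\subsection{Existence of weak solutions}

We use smooth solvability in the following form. The case $m=n$ goes back to \cite{TW}.

\begin{thm}[Sz\'ekelyhidi \cite{Sz}, Zhang \cite{Zh}]\label{smooth}
For every smooth positive function $g$ on $X$ there are a constant $c>0$ and a smooth $(\omega,m)$-subharmonic function $u$ with $\omega_u^m\wedge\omega^{n-m}=cg\,\omega^n$.
\end{thm}

\begin{proof}[Proof of the Theorem]
Choose smooth positive functions $f_j$ converging to $f$ in $L^p$. Theorem~\ref{smooth} provides constants $c_j>0$ and smooth $(\omega,m)$-subharmonic functions $u_j$ with
\[
	\omega_{u_j}^m\wedge\omega^{n-m}=c_jf_j\,\omega^n,\qquad\sup_Xu_j=0 .
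\]
The bounds below may depend on the sequence $\{f_j\}$, but not on $j$.

\smallskip
\emph{The constants.} By (P2) and Lemma~\ref{linear},
\[
	c_j^{1/m}\int_Xf_j^{1/m}\omega^n\leq\int_X\omega_{u_j}\wedge\omega^{n-1}\leq C.
\]
Since $|f_j^{1/m}-f^{1/m}|\leq|f_j-f|^{1/m}$, the integral on the left tends to $\int_Xf^{1/m}\omega^n>0$. So the $c_j$ are bounded above, and $\|c_jf_j\|_p\leq K$ for some $K$. On the other hand, Theorem~\ref{volume} with $v=0$ and $\eps=1$ gives
\[
	1\leq C\,(c_j\|f_j\|_p)^{n/m}\,V_\omega(X)^\delta .
\]
So the $c_j$ are also bounded away from zero. Passing to a subsequence we may assume that $c_j\to c\in(0,\infty)$.

\smallskip
\emph{Uniform convergence.} Corollary~\ref{stability} with $v=0$ and $\eps=1$, together with Lemma~\ref{linear}, shows that
\[
	\|u_j\|_\infty\leq1+C_K\|u_j\|_1\leq L
\]
for some $L$. By the last bound in Lemma~\ref{linear} the sequence $\{u_j\}$ is bounded in $W^{1,2}(X)$. By Rellich's theorem we may assume that it converges in $L^1$. Now apply Corollary~\ref{stability} to the pairs $(u_i,u_j)$ and $(u_j,u_i)$:
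\[
	\|u_i-u_j\|_\infty\leq\eps(1+L)+C_K\,\eps^{-n/\delta}\|u_i-u_j\|_1 .
\]
Letting $i,j\to\infty$ and then $\eps\to0$, we see that $u_j$ converges uniformly.

\smallskip
\emph{The equation.} The limit $u$ is continuous and $(\omega,m)$-subharmonic, and by \eqref{def-measure}
\[
	\omega_u^m\wedge\omega^{n-m}=\lim_{j\to\infty}c_jf_j\,\omega^n=cf\omega^n .
\]
Finally, pass to a subsequence with $\|u_j-u\|_\infty\leq4^{-j}$. Then the smooth functions $u_j+2\cdot4^{-j}$ decrease to $u$. Hence $u$ also lies in the class $\mathcal A_m(\omega)$ of smoothly approximable functions, in which the equation is posed in \cite{KN16}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B04} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem{B09} R. Berman, \emph{Bergman kernels for weighted polynomials and weighted equilibrium measures of $\bC^n$}, Indiana Univ. Math. J. \textbf{58} (2009), 1921--1946; arXiv:math/0702357.

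\bibitem{Bl05} Z. B\l ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier \textbf{55} (2005), 1735--1756.

\bibitem{Bl11} Z. B\l ocki, \emph{On the uniform estimate in the Calabi-Yau theorem, II}, Sci. China Math. \textbf{54} (2011), 1375--1377.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. \textbf{7} (1973), 345--356.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. \textbf{38} (1985), 209--252.

\bibitem{CX} J. Cheng and Y. Xu, \emph{Viscosity solution to complex Hessian equations on compact Hermitian manifolds}, arXiv:2406.00953.

\bibitem{D} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), 189--229.

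\bibitem{DK14} S. Dinew and S. Ko\l odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE \textbf{7} (2014), 227--244.

\bibitem{DK17} S. Dinew and S. Ko\l odziej, \emph{Liouville and Calabi-Yau type theorems for complex Hessian equations}, Amer. J. Math. \textbf{139} (2017), 403--415.

\bibitem{F} Y. Fang, \emph{Continuity of solutions to complex Hessian equations on compact Hermitian manifolds}, arXiv:2510.14690.

\bibitem{G} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GL} V. Guedj and C. H. Lu, \emph{Degenerate complex Hessian equations on compact Hermitian manifolds}, arXiv:2302.03354.

\bibitem{GP} B. Guo and D. H. Phong, \emph{On $L^\infty$ estimates for fully nonlinear partial differential equations}, Ann. of Math. (2) \textbf{200} (2024), 365--398.

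\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. (2) \textbf{198} (2023), 393--418.

\bibitem{GSS} B. Guo, J. Song and J. Sturm, \emph{An elementary proof of Ko\l odziej's $L^\infty$-estimate}, arXiv:2612.34180.

\bibitem{K98} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem{KN15} S. Ko\l odziej and N. C. Nguyen, \emph{Weak solutions to the complex Monge-Amp\`ere equation on Hermitian manifolds}, Contemp. Math. \textbf{644} (2015), 141--158.

\bibitem{KN16} S. Ko\l odziej and N. C. Nguyen, \emph{Weak solutions of complex Hessian equations on compact Hermitian manifolds}, Compos. Math. \textbf{152} (2016), 2221--2248; arXiv:1507.06755.

\bibitem{L} J. Liu, \emph{Complex Alexandrov-Bakelman-Pucci estimate and its applications}, arXiv:2410.04395.

\bibitem{M} R. Mc Gowan, \emph{Concavity-free $L^\infty$ estimates and stability for fully nonlinear complex equations}, arXiv:2610.31453.

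\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. \textbf{109} (2018), 337--378.

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. \textbf{23} (2010), 1187--1195.

\bibitem{W} X.-J. Wang, \emph{The $k$-Hessian equation}, Geometric analysis and PDEs, Lecture Notes in Math. \textbf{1977}, Springer, 2009, 177--252.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem{Zh} D. Zhang, \emph{Hessian equations on closed Hermitian manifolds}, Pacific J. Math. \textbf{291} (2017), 485--510.

\end{thebibliography}

\end{document}
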